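# A Static Criterion for Activated Scaling in Diluted Quantum Ising Systems: Thermal Dilution Does Not Restore z = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the gap of the ferromagnetic transverse field Ising model from both sides, for any arrangement of vacancies, in terms of equal-time correlations. The bounds identify the tunnelling exponent with a static exponent at all but countably many fields. We apply them to thermal dilution, which has been reported to restore the pure exponent $z=1$. Throughout the range of fields where its large clusters are ordered, scaling is activated, with $\psi$ equal to their fractal dimension, $187/96$. At any field where correlations cross the sample, including the transition itself, $z\ge 1+\epsilon$ for a fixed $\epsilon>0$.

---

Quenched vacancies can replace the power law $\xi_\tau\sim L^z$ of a quantum magnet by **activated dynamic scaling**, $\ln\xi_\tau\sim L^\psi$. This is well understood for the random Ising chain [1]. For diluted lattices at the percolation threshold, Senthil and Sachdev [2] used perturbation theory in the transverse field to identify $\psi$ with the fractal dimension of the clusters. The field-tuned transitions have been studied by strong-disorder renormalization [3,4] and by Monte Carlo methods [5].

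Long-range correlations in the disorder are generally expected to strengthen activation [6]. Marqués and Gonzalo [7] reported an exception. They placed vacancies on the minus spins of a critical classical Ising configuration, a procedure called **thermal dilution**. For sizes up to $L=40$ they measured $z\simeq1$ at the field-tuned transition, whereas random dilution at concentration $1/2$ appeared activated.

Settling the large-size behavior requires bounds that hold beyond small fields and for correlated vacancies. The standard variational argument [8] bounds the gap only by the inverse of the equal-time structure factor. Here we prove an exponential bound in the same quantity, together with a converse. We then treat random and thermal dilution in turn.

Let $V$ be any set of $N$ occupied sites of the square lattice, and let

$$
H=-J\sum_{\langle x,y\rangle\subset V}\sigma^z_x\sigma^z_y-\Gamma\sum_{x\in V}\sigma^x_x,\qquad J,\Gamma>0. \tag{1}
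$$

The ground state $\Psi$ is unique and positive in the $\sigma^z$ basis, and $\langle\sigma_x^z\rangle=0$. We write $E_0$ for its energy, $\Delta(\Gamma)=1/\xi_\tau$ for the gap, and

$$
C_{xy}(t)=\langle\Psi|\sigma^z_x\,e^{-t(H-E_0)}\sigma^z_y|\Psi\rangle .
$$

Our static quantity is the **largest structure factor** of any subset,

$$
\chi(\Gamma)=\max_{\emptyset\ne U\subset V}\frac1{|U|}\sum_{x,y\in U}C_{xy}(0)\ \ge 1. \tag{2}
$$

The Suzuki–Trotter formula represents these correlations as limits of those of a classical ferromagnet on $V\times\{\text{time slices}\}$. With time step $h$, its couplings are $hJ$ in space and $K=-\frac12\ln\tanh(h\Gamma)$ in time. We use four properties of this ferromagnet.

(a) Correlations are nonnegative and increase with the couplings (Griffiths). In particular, $\chi$ is nonincreasing in $\Gamma$, and $C_{xx}(t)\ge e^{-2\Gamma t}$, so $\Delta\le2\Gamma$.

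(b) $C_{xy}(t)$ is nonincreasing for $t\ge0$, by reflection in time [9].

(c) Any four spins satisfy

$$
\langle s_1s_2s_3s_4\rangle-\langle s_1s_2\rangle\langle s_3s_4\rangle\ \ge\ \langle s_1s_3\rangle\langle s_2s_4\rangle-\langle s_1s_4\rangle\langle s_2s_3\rangle .
$$

This follows by Ginibre's duplication method [10]. Take an independent copy $s'$ and put $\tau=ss'$. The difference of the two sides is $\langle s_1s_2s_3s_4(1-\tau_3\tau_4)(1-\tau_2\tau_4)\rangle$. At fixed $\tau$ the spins $s$ form a ferromagnet, so this is nonnegative.

(d) If any spins are fixed to arbitrary values, the covariance of two remaining spins lies between zero and their correlation in the original zero-field model. The lower bound is the FKG inequality. The upper bound is Corollary 1.3 of Ding, Song and Sun [11].

**Theorem 1.** *Put $\ell=\ln(2N^2)$, $b=\Gamma^2/(\Gamma^2+16J^2)$ and $\eta=\chi(\Gamma)(1+\ln N)/b$. For every $V$ and every $0<\Gamma<\Gamma_0$,*

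$$
2\Gamma\left(\frac{b^3}{64N^2}\right)^{\eta}\ \le\ \Delta(\Gamma)\ \le\ 6\Gamma_0\,\ell\left(\frac{\Gamma}{\Gamma_0}\right)^{\chi(\Gamma_0)/(6\ell)}. \tag{3}
$$

The geometry enters only through the coordination number. On any graph of maximal degree $q$, the theorem holds with $q^2J^2$ in place of $16J^2$.

We prove the **upper bound** by showing that each small reduction of the field doubles the time over which a collective spin stays correlated. Let $U$ attain the maximum in (2) at $\Gamma_0$, and define

$$
F_u(t)=\sum_{x\in U}C_{xu}(t),\qquad S(t)=\sum_{u\in U}F_u(t),\qquad \kappa=\frac{\chi(\Gamma_0)+1}{2}.
$$

Removing $u$ from $U$ lowers the double sum in (2) by $2F_u(0)-1$. By maximality this decrease is at least $\chi(\Gamma_0)$. Hence $F_u(0)\ge\kappa$ for every $u\in U$, and by (a) this remains true at all smaller fields. Also $1\le\kappa\le|U|$.

In the classical model, $\partial S(t)/\partial K$ is a sum of nonnegative covariances, one for each time bond. Keep only the bonds from $(u,s)$ to $(u,s+h)$ with $u\in U$ and $0\le s<t$. Summing (c) over the two endpoints in $U$, such a bond contributes at least

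$$
\begin{aligned}
&F_u(s)F_u(t-s-h)-F_u(s+h)F_u(t-s)\\
&\quad=F_u(s)\,[F_u(t-s-h)-F_u(t-s)]+F_u(t-s)\,[F_u(s)-F_u(s+h)] .
\end{aligned}
$$

By (b), both brackets are nonnegative and both prefactors are at least $F_u(t)$. The sum over $s$ is therefore at least $2F_u(t)[F_u(0)-F_u(t)]$. This telescoping along a column is adapted from classical surface tension inequalities [12].

Parametrize the field as $\Gamma_0e^{-\lambda}$. Since $dK/d\lambda\to1/2$ as $h\to0$, we obtain

$$
\frac{\partial S(t)}{\partial\lambda}\ \ge\ \sum_{u\in U}F_u(t)\,[F_u(0)-F_u(t)] . \tag{4}
$$

The Trotter and zero-temperature limits can be taken in the integrated form of this inequality. If $S(t)\le\kappa/2$, every $F_u(t)$ is at most $\kappa/2$. Thus

$$
\frac{\partial\ln S(t)}{\partial\lambda}\ge\frac\kappa2\qquad\text{whenever } S(t)\le\frac\kappa2 . \tag{5}
$$

Suppose that $S(t)\ge\kappa/2$ at some $\lambda$. The function $S$ is a positive combination of decaying exponentials, and $S(0)\le N^2$. The Schwarz inequality gives

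$$
S(2t)\ \ge\ \frac{S(t)^2}{S(0)}\ \ge\ \frac\kappa2\,e^{-\ell}.
$$

By (5) and monotonicity in $\lambda$, it follows that $S(2t)\ge\kappa/2$ at $\lambda+2\ell/\kappa$.

The iteration starts at $\lambda=0$ with $t_0=\ln2/(2\Gamma_0)$, where (a) gives $S(t_0)\ge|U|/2\ge\kappa/2$. At the field $\Gamma$ we conclude that

$$
\frac\kappa2\le S(2^kt_0)\le N^2e^{-\Delta 2^kt_0},\qquad k=\left\lfloor\frac{\kappa}{2\ell}\ln\frac{\Gamma_0}{\Gamma}\right\rfloor .
$$

Hence $\Delta\le\ell\,2^{-k}/t_0$. The upper bound in (3) follows from $\kappa\ge\chi(\Gamma_0)/2$ and $4/\ln2<6$.

For the **lower bound** we apply the spectral independence method [13] to the probability distribution $P=\Psi^2$. Property (d) has been used in related ways for classical Glauber dynamics [11,14].

For a real function $f$ of the spin configuration,

$$
\langle f\Psi|H-E_0|f\Psi\rangle=\Gamma\sum_{\{\sigma,\sigma'\}}\sqrt{P(\sigma)P(\sigma')}\,[f(\sigma)-f(\sigma')]^2\ \ge\ 2\Gamma\,\mathcal D(f). \tag{6}
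$$

The sum runs over pairs differing at one site, and

$$
\mathcal D(f)=\sum_{\{\sigma,\sigma'\}}\frac{P(\sigma)P(\sigma')}{P(\sigma)+P(\sigma')}\,[f(\sigma)-f(\sigma')]^2=\sum_v \mathbb E\,\mathrm{Var}_vf .
$$

Here $\mathrm{Var}_v$ is the variance conditional on all spins except $v$. It suffices to bound $\mathrm{Var}f$ by a multiple of $\mathcal D(f)$.

Given all other Trotter columns, a column feels a time-dependent longitudinal field of modulus at most $4J$. By monotonicity in that field, its magnetization has modulus at most $4J/\sqrt{\Gamma^2+16J^2}$. Consequently, under $P$ conditioned on any set of spins, each remaining spin has variance at least $b$ and takes either value with probability at least $b/4$.

It follows that, on a block $B$ of $m$ sites with the outside fixed, any two configuration probabilities differ by a factor of at most $(4/b)^m$. The Laplacian of the $m$-dimensional cube has gap $2$. Comparison with the uniform distribution therefore gives

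$$
\mathbb E\,\mathrm{Var}_Bf\le(4/b)^m\,\mathcal D(f). \tag{7}
$$

Next we bound the norm of the matrix $C(0)$. Order the entries of a nonnegative unit vector as $a_1\ge\dots\ge a_N\ge a_{N+1}=0$. Write $a=\sum_k(a_k-a_{k+1})\mathbf 1_{\{1,\dots,k\}}$. The triangle inequality, (2) and the Schwarz inequality give

$$
\sqrt{a^TC(0)a}\le\sqrt\chi\,\sum_k a_k\big(\sqrt k-\sqrt{k-1}\big)\le\sqrt{\chi(1+\ln N)} .
$$

By (d), every conditional covariance matrix has norm at most $\chi(1+\ln N)$. After the spins are normalized to unit variance, its norm is at most $\eta$. In any conditional distribution with $j$ free spins, we thus have

$$
\sum_v\mathrm{Var}\big(\mathbb E[f|\sigma_v]\big)=\sum_v\frac{\mathrm{Cov}(f,\sigma_v)^2}{\mathrm{Var}\,\sigma_v}\le\eta\,\mathrm{Var}f .
$$

Fixing one more spin, chosen uniformly, therefore retains on average at least a fraction $1-\eta/j$ of the variance.

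Continue until a random block $B$ of $m=\min(N,\lceil2\eta\rceil)\le3\eta$ spins remains. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$,

$$
\mathbb E\,\mathrm{Var}_Bf\ \ge\ \prod_{j=m+1}^N\Big(1-\frac\eta j\Big)\mathrm{Var}f\ \ge\ N^{-2\eta}\,\mathrm{Var}f .
$$

Together with (6) and (7), this proves the lower bound in (3). ∎

Theorem 1 gives a **static criterion for activation**. For any sequence of samples of linear size $L$, define

$$
\psi(\Gamma)=\limsup_{L\to\infty}\frac{\ln[1+\ln(2\Gamma/\Delta_L)]}{\ln L},\qquad
\omega(\Gamma)=\limsup_{L\to\infty}\frac{\ln\chi_L}{\ln L}.
$$

Then (3) implies

$$
\lim_{\Gamma_0\downarrow\Gamma}\omega(\Gamma_0)\ \le\ \psi(\Gamma)\ \le\ \omega(\Gamma). \tag{8}
$$

Since $\omega$ is monotone, $\psi=\omega$ except possibly at its countably many jumps. In particular, a power-law divergence of the structure factor at one field forces activated scaling at every smaller field, whatever the correlations among the vacancies.

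Consider first **random dilution** in the box $\Lambda_L=[-L,L]^2$, at concentration $p<p_c$. This includes $p=1/2$. Cluster sizes have exponential tails [15], so with probability tending to one no cluster has more than $A(p)\ln L$ sites. The gap of the sample is the smallest cluster gap. Applying (6) and (7) to each whole cluster gives

$$
\Delta_L\ge2\Gamma\,L^{-A(p)\ln(4/b)}. \tag{9}
$$

As expected for a Griffiths phase, typical samples are not activated at any field. The activation seen at $p=1/2$ in Ref. [7] cannot persist in typical large samples.

We now turn to **thermal dilution**. Sample the infinite-volume critical Ising model on the square lattice, and let $V$ be its plus sites in $\Lambda_L$. Let $\pi(r)$ be the probability that a plus path joins the origin to $\partial\Lambda_r$, and set $s_L=L^2\pi(L)$. Below, $c$ and $C$ denote positive constants.

Spin clusters contain Fortuin–Kasteleyn clusters, whose one-arm exponent is $1/8$ [16]. Hence $s_L\ge cL^{15/8}$. The known dimension of Ising spin clusters [17] gives $s_L=L^{187/96+o(1)}$. We use this last fact only to evaluate the exponent.

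Call the large clusters *ordered* at $\Gamma$ if $\chi_L(\Gamma)\ge s_LL^{-o(1)}$ in probability. Let $\Gamma_M$ be the supremum of such fields.

**Theorem 2.** *For thermal dilution, $\Gamma_M\ge J$. For every $0<\Gamma<\Gamma_M$,*

$$
\ln(2\Gamma/\Delta_L)=s_L\,L^{o(1)}\quad\text{in probability}, \tag{10}
$$

*so that scaling is activated with $\psi=187/96$. Relation (10) fails for every $\Gamma>\Gamma_M$.*

The geometric input is the Russo–Seymour–Welsh estimate [16], transferred to spins by the Edwards–Sokal coupling. A rectangle of size $r$ and fixed shape is crossed by a path of either prescribed sign with probability at least $c$. This remains true conditionally on arbitrary spins at a distance of order $r$, and likewise for circuits in annuli. We need two standard consequences.

(i) Conditioning on the outside of $\Lambda_{2r}$ changes the probability of an increasing event in $\Lambda_r$ by at most a constant factor. Indeed, plus boundary conditions are maximal. Under any other boundary conditions, a plus circuit surrounds $\Lambda_r$ with probability at least $c$, and the law inside the outermost such circuit dominates the plus law.

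(ii) For $1\le d\le r$, one has $\pi(d)\le C(r/d)\pi(r)$. A crossing at scale $r$ meets one of $O(r/d)$ boxes of size $d$ on the midline. An arm from scale $d$ to scale $r$ therefore has probability at least $cd/r$. The FKG inequality and a circuit join it to an arm from the origin.

Let $n_r$ be the size of the largest cluster in $\Lambda_r$. By (i) and (ii), two sites at distance $d$ are connected with probability at most $C(r/d)^2\pi(r)^2$. Since $n_r^2$ is at most the number of connected ordered pairs,

$$
\mathbb E\,n_r^2\le Cs_r^2\ln r . \tag{11}
$$

If a plus circuit in $\Lambda_{r/2}$ surrounds $\Lambda_{r/4}$, all sites of $\Lambda_{r/4}$ connected to $\partial\Lambda_r$ lie in one cluster. The FKG inequality and (ii) give $\mathbb E\,n_r\ge cs_r$. With (11), the Paley–Zygmund inequality gives

$$
\mathrm{Prob}(n_r\ge cs_r)\ge c/\ln r .
$$

Take $r=L^{1-\theta}$ with $\theta>0$. Inside $\Lambda_L$ we can place $cL^{2\theta}$ translates of $\Lambda_r$ whose doubles are disjoint. By (i), with probability tending to one, one of them contains a cluster of at least $cs_r\ge cL^{-2\theta}s_L$ sites. Since $\theta$ is arbitrary, this and (11) show that $n_L=s_LL^{o(1)}$ in probability.

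Different clusters are uncorrelated, so $\chi_L\le n_L$ at every field. For $\Gamma<J$, take two sites of the largest cluster and delete all bonds except a self-avoiding path between them. By (a), this can only lower their correlation. The end-to-end correlation of an open chain is positive at every length and tends to $1-(\Gamma/J)^2$ [18]. It is therefore bounded below uniformly in the length. Thus $\chi_L\ge c(\Gamma/J)\,n_L$, which proves $\Gamma_M\ge J$.

For $\Gamma<\Gamma_M$, choose $\Gamma_0$ between them. The two sides of (3) then give (10). Conversely, if (10) holds at some field, the lower bound in (3) shows that the clusters are ordered there, so that field is at most $\Gamma_M$. ∎

The exponent $z\simeq1$ of Ref. [7] was measured **at the transition**, where $\omega$ may jump and (8) need not determine $\psi$. The next result covers that point, wherever it lies.

**Theorem 3.** *There are constants $\epsilon,c,C>0$ with the following property. Fix $\rho>0$. With probability tending to one, a thermally diluted sample satisfies*

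$$
C_{xy}(0)\le C\exp\left(-\frac{c\,\Delta\,L^{1+\epsilon}}{J+\Gamma}\right) \tag{12}
$$

*simultaneously for all $\Gamma>0$ and all connected $x,y$ with $|x-y|\ge\rho L$. Here $\Delta$ is the gap of their cluster.*

The exponential clustering theorem [19] applies to each cluster with its own graph distance $D(x,y)$. Since the degree is at most four and $\Delta\le2\Gamma$, it gives

$$
C_{xy}(0)\le C\exp[-c\,\Delta\,D(x,y)/(J+\Gamma)],
$$

with absolute constants. It remains to show that $D(x,y)\ge L^{1+\epsilon}$.

We use Theorem 1.3 of Aizenman and Burchard [20]. Its hypothesis concerns $k$ rectangles of a fixed aspect ratio, each separated from the others by at least its own diameter. The probability that all are traversed lengthwise must decay exponentially in $k$. The conclusion is that, for some $s>1$, every path of diameter at least $\rho L$ has at least $T_LL^s$ steps, where $T_L$ is stochastically bounded away from zero.

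To check the hypothesis, take thin rectangles. One of length $r$ cannot be traversed by a plus path if a minus circuit surrounds one of its ends between radii $r/8$ and $r/4$. Such a circuit has probability at least $c$, whatever the spins in the other rectangles. For rectangles of bounded size, keep a fixed fraction that are well apart and use the fact that any bounded set of spins is all minus with conditional probability bounded below. Successive conditioning gives the required exponential decay. Any $\epsilon<s-1$ now proves (12). ∎

Suppose that at some field the correlation between two macroscopically separated sites is at least an inverse power of $L$, as at a conventional critical point. Then (12) gives

$$
\xi_\tau\ \ge\ c\,\frac{L^{1+\epsilon}}{\ln L},\qquad\text{so that}\qquad z\ge1+\epsilon . \tag{13}
$$

This slow mode belongs to the cluster carrying the correlation, and not to an unrelated rare region.

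In **conclusion**, equal-time correlations determine the logarithm of the gap of any diluted Ising ferromagnet, up to logarithmic factors and an arbitrarily small fixed change of field. At concentration $1/2$, typical randomly diluted samples are never activated. Thermally diluted samples are activated with $\psi=187/96$ throughout their ordered range, and they cannot have a critical point with $z=1$. We have not proved that $z=\infty$ exactly at the transition, and our $\epsilon$ is not explicit. A finite exponent larger than one is not excluded there by these bounds.
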